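\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dg}{^\circ}

\begin{document}
\title{Convex monohedral tilings: the common neighbor numbers above eleven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that congruent copies of a convex set tile the plane and that every tile touches exactly $N$ others. Fejes T\'oth realized $N=6,7,8,9,10,12,14,16,21$ and asked whether other values occur. Yang and Wang recently proved that $N\le21$. We exclude $13,15,17,18,19$ and $20$, without assuming that the tiling is side-to-side or periodic. Thus Fejes T\'oth's list is complete, with the single possible exception of $11$. We also show that the tiling with $N=16$ is unique up to similarity, and that $N\le10$ unless the tiles are triangles. The proof combines discharging with a Galois-theoretic restriction on the vertices.
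\end{abstract}

\section{Introduction}
In a convex monohedral tiling, congruent copies of one convex prototile cover the plane with disjoint interiors. Reflected copies are permitted. Two tiles are \emph{neighbors} if they have a common point. We ask which numbers $N$ can be the number of neighbors of every tile of such a tiling.

Fejes T\'oth \cite{FT} gave examples with
\begin{equation}\label{eq:nine}
N=6,\ 7,\ 8,\ 9,\ 10,\ 12,\ 14,\ 16,\ 21,
\end{equation}
and asked whether there are other values. As reported in \cite[Section 1]{YW}, Bezdek showed in 1980 that there are none if the tiling is side-to-side, or if all tile boundaries carry equally many tiling vertices. Without such a hypothesis even the maximum was listed as open by Adams \cite[p.~97]{Adams}. Yang and Wang \cite{YW} proved that $N\le21$ and that only one tiling has $N=21$. They also obtained $N\le14$ for quadrilaterals. This left the seven values $11,13,15,17,18,19,20$ undecided.

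We settle six of them.

\begin{theorem}\label{thm:main}
Let congruent copies of a compact convex set $P$ with nonempty interior tile the plane, and let every tile have exactly $N$ neighbors.
\begin{enumerate}
\item[\textup{(i)}] If $N\ge11$, then $P$ is a triangle.
\item[\textup{(ii)}] Either $N$ is one of the nine numbers \eqref{eq:nine}, or $N=11$.
\item[\textup{(iii)}] Up to similarity, the only tiling with $N=16$ is the barycentric subdivision of the regular triangular tiling, and the only one with $N=21$ is its central subdivision.
\end{enumerate}
\end{theorem}

The barycentric subdivision cuts each equilateral triangle into six $30\dg$-$60\dg$-$90\dg$ triangles, and the central subdivision cuts it into three $30\dg$-$30\dg$-$120\dg$ triangles. Part (i) is sharp, since the rhombille tiling has $N=10$. The bound $N\le21$ and the uniqueness for $N=21$ are the theorem of Yang and Wang; our argument recovers them without using that theorem. We do not decide whether a triangle can realize $N=11$. For that value every unsubdivided triangle has positive curvature, and our discharging rules do not apply.

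The neighbor count and the discharging of face curvature are taken from \cite{YW}, where the use of curvature is traced to Linhart. We add two tools. One is the way unsubdivided tiles line up around a vertex. The other adapts Laczkovich's conjugate tilings \cite{Lac} to the whole plane, by a count of sign changes of the kind used in \cite{GGT}. No computer calculation is needed.

Section~\ref{sec:basic} sets up these tools. Section~\ref{sec:quad} treats polygons with at least four sides, Section~\ref{sec:nonright} triangles without a right angle, and Sections~\ref{sec:15} and~\ref{sec:13} right triangles. Section~\ref{sec:rigid} identifies the tilings with $N=16$ and $N=21$.

\section{Basic facts}\label{sec:basic}
Comparing areas shows that the tiling is locally finite, so $P$ is a polygon. Tiles have \emph{corners} and \emph{sides}. A \emph{vertex} is a point $v$ lying on $q(v)\ge3$ tiles, and the vertices cut the sides into \emph{edges}. Every corner is at a vertex. If $v$ is interior to a side of a tile, then $v$ is a \emph{half-vertex}, it \emph{subdivides} that side, and the tile is its \emph{straight tile}. Otherwise $v$ is \emph{full}.

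The \emph{weight} of $v$ is $w(v)=q(v)-2$, and a \emph{$k$-vertex} is a vertex of weight $k$. Let $m(T)$ be the number of vertices on a tile $T$. The \emph{type} of $T$ is the multiset of their weights, written in round brackets. Square brackets give the weights in cyclic order. The \emph{charge} of $T$ is
\[
e(T)=360-\sum_{v\in T}d(w(v)),\qquad d(w)=\frac{180w}{w+2},
\]
which is $360$ times the face curvature of \cite{YW}. The function $d$ is increasing and concave:
\[
\begin{array}{c|cccccccccc}
w&1&2&3&4&5&6&7&8&9&10\\\hline
d(w)&60&90&108&120&128\frac47&135&140&144&147\frac3{11}&150
\end{array}
\]
Let $f$ be the number of tiles in the disk $B_R$ of radius $R$; it has order $R^2$. A statement holds for \emph{almost all} tiles or vertices if it has $O(R)$ exceptions in $B_R$. Only $O(R)$ tiles lie within bounded distance of such exceptions, so local arguments may ignore them.

\begin{lemma}[{cf.\ \cite[Section 2]{YW}}]\label{lem:charge}
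The weights on every tile sum to $N$, and $\sum_{T\subset B_R}e(T)=O(R)$. Hence transfers of charge over bounded distances, with finitely many possible amounts, cannot leave almost every tile nonpositive and within bounded distance of a negative tile.
\end{lemma}
\begin{proof}
The sum $\sum_{v\in T}(q(v)-1)$ counts the $m(T)$ neighbors across edges twice and all other neighbors once. This gives the first claim. If $\theta_v(T)$ is the angle of $T$ at $v$ in degrees, then $e(T)=\sum_v(180-\theta_v(T)-d(w(v)))$. These terms sum to zero over the tiles at $v$, so only vertices near the boundary circle contribute. Transfers as described change the total by $O(R)$, but would make it at most $-\eta R^2$ for some $\eta>0$.
\end{proof}

Since $d(w)\le60w$, all charges are positive if $N\le5$. Thus $N\ge6$.

For the rest of this section $P$ is a triangle, with angles $\alpha\le\beta\le\gamma$ and opposite sides $a,b,c$. A vertex with $r,s,t$ corners of the three kinds is written $\alpha^r\beta^s\gamma^t$, followed by a bar if it is a half-vertex. If $B_R$ contains $n_0$ vertices, of which $h$ are half-vertices, then summing angles and counting incidences give
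\begin{equation}\label{eq:count}
2n_0=f+h+O(R),\qquad \sum_{v\in B_R}w(v)=3f+h-2n_0+O(R)=2f+O(R).
\end{equation}

A tile is \emph{plain} if $m(T)=3$. Plain tiles with a common edge have the same type. So if all tiles at $v$ are plain, the weights of the vertices adjacent to $v$ alternate, and they are all equal when $w(v)$ is odd. At any other vertex, a maximal sequence of consecutive plain tiles is a \emph{fan}. If $\gamma\ge90\dg$, an unsubdivided side $c$ is also the side $c$ of the tile across it, which we call the \emph{partner}. The weights off this side have the same sum on both tiles.

\begin{lemma}[Vertices of small weight]\label{lem:small}
A $1$-vertex is $\gamma^3$ with $\gamma=120\dg$, or $\gamma^2|$ with $\gamma=90\dg$. At a $2$-vertex, either the plain tiles form at most one fan, of one or two tiles, or $\gamma=90\dg$ and four plain tiles form a rhombus.
\end{lemma}
\begin{proof}
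The first claim holds because two different corners of $P$ sum to less than $180\dg$. Let $p_1,\dots,p_4$ be the weights adjacent to a $2$-vertex. Then $p_i+p_{i+1}\le N-2$, with equality exactly when the $i$th tile is plain. So if two opposite tiles are plain, all four are. The vertex is then full, and $\gamma\ge90\dg$. If $\gamma>90\dg$, exactly three of the corners are $\gamma$, and the side $c$ of the fourth tile lies against a shorter side, a contradiction. So there are four right angles with matching legs.
\end{proof}

A \emph{seam} is a connected component of the union of the relative interiors of all sides. It is an open interval of a line, and each of its two \emph{banks} is a sequence of whole sides. Every half-vertex lies in exactly one seam.

\begin{lemma}[Conjugate angles]\label{lem:conj}
Let $\alpha,\beta,\gamma$ be multiples of $180\dg/n$, and let $\gcd(k,2n)=1$. Reduce $k\alpha,k\beta,k\gamma$ modulo $180\dg$ to $(0\dg,180\dg)$, and pass to supplements if the sum is $360\dg$. The resulting angles $\alpha',\beta',\gamma'$ satisfy $r\alpha'+s\beta'+t\gamma'\le360\dg$ at almost all vertices.
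\end{lemma}
\begin{proof}
Put $\zeta=e^{i\pi/n}$. After a similarity, every side vector has the form $\zeta^j(\zeta^p-\zeta^{-p})$. The automorphism $\sigma:\zeta\mapsto\zeta^k$ multiplies directed angles between the lines of such vectors by $k$, modulo $180\dg$. The three directed angles of a triangle, taken cyclically, are its interior angles or their negatives. Hence $\sigma$ maps the side vectors of any tile to those of a triangle with angles $\alpha',\beta',\gamma'$. Moreover $k\theta\equiv\pm\theta'$ for each angle $\theta$, with one sign for all corners of all tiles.

Choose a real linear functional $\ell$ that is nonzero on all conjugate side vectors. Give a side issuing from a corner, with vector $u$, the sign of $\ell(\sigma u)$. Around a vertex, corners alternate with \emph{gaps}: a gap is either the straight angle or a ray on which two sides begin together. Call a corner or gap \emph{mixed} if its two sides have opposite signs. The number $\mu(v)$ of mixed corners and gaps at $v$ is even.

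A corner is mixed exactly when $\ker\ell$ passes through the conjugate corner. The two sides of a gap are collinear. So in the circle of line directions the conjugate corners at $v$ join into a closed path that always turns the same way. Therefore $v$ has exactly $(r\alpha'+s\beta'+t\gamma')/180\dg$ mixed corners. In particular $\mu(v)\ge2$.

Each tile has exactly one mixed corner. A bounded seam containing $j$ half-vertices has $j+2$ gaps, counting its ends. Walk out along one bank and back along the other, and form the partial sums of $\ell(\sigma u)$. They return to zero, and the gaps at their maximum and minimum are not mixed. Thus at most $j$ gaps are mixed. Only $O(R)$ seams meet the boundary circle, so
\[
2n_0\le\sum_{v\in B_R}\mu(v)\le f+h+O(R)=2n_0+O(R).
\]
Consequently almost every vertex $v$ has $\mu(v)=2$, which proves the lemma. The same count shows that, for almost every $v$, each seam ending at $v$ is bounded and has exactly two unmixed gaps.
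\end{proof}

Let $P_0$ be the $30\dg$-$60\dg$-$90\dg$ triangle, with $(a,b,c)=(1,\sqrt3,2)$.

\begin{lemma}[Other right triangles]\label{lem:six}
If $P$ is a right triangle not similar to $P_0$, then almost all vertices have weight at most $6$.
\end{lemma}
\begin{proof}
We may assume $\alpha<45\dg$. A vertex of weight at least $7$ has $r>s$. Since $\sum(r-s)=O(R)$, we are done unless vertices with $r>s$ and with $r<s$ both occur. Their angle equations read $(r-s)\alpha=90\dg j$ and $(s-r)\beta=90\dg j'$, with $1\le j,j'\le4$. So the terms of the reduced ratio $\alpha:\beta$ are at most $4$. Apply Lemma~\ref{lem:conj} with
\[
(\alpha,n,k,\alpha')=(18\dg,10,3,54\dg),\ (22.5\dg,8,3,67.5\dg),\ (36\dg,10,7,72\dg),\ (\tfrac{270\dg}7,14,11,\tfrac{450\dg}7).
\]
In each case $\gamma'=90\dg$, and conjugation raises the angle sum by $(r-s)(\alpha'-\alpha)>0$. This excludes full vertices with $r>s$. The only half-vertices with eight or more corners are $\alpha^{10}|$ for $18\dg$ and $\alpha^8|$ for $22.5\dg$. Both have conjugate sum $540\dg$.
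\end{proof}

\begin{lemma}[Matching of sides for $P_0$]\label{lem:match}
If $P=P_0$, the following hold at almost every vertex $v$.
\begin{enumerate}
\item[\textup{(i)}] Consider a seam ending at $v$, read from $v$. If neither bank begins with $b$, it contains no side $b$. If exactly one bank does, then on that bank all sides $b$ precede all other sides.
\item[\textup{(ii)}] If $v$ is full, every side $b$ issuing from $v$ lies against another side $b$. Legs from $v$ are not subdivided, and a hypotenuse from $v$ is subdivided at most at its midpoint. If that midpoint is a $1$-vertex, the two tiles across the hypotenuse form an equilateral triangle.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $n=6$, $k=7$ in the proof of Lemma~\ref{lem:conj}. The angles are unchanged, and $\sigma\sqrt3=-\sqrt3$. A full vertex has two mixed corners, hence no mixed gap, so no side $b$ begins together with a side $a$ or $c$.

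On the walk around a seam the sign changes exactly twice, cyclically. We may take $a,c$ positive and $b$ negative on the way out, and the reverse on the way back. The banks contain equally many sides $b$, as $\sqrt3$ is irrational. If neither begins with $b$, the signs are $+\cdots+-\cdots-$, so there is no $b$. If only the returning bank does, the signs are $+\cdots+-\cdots-+\cdots+$, with the first minus on the way out. This proves (i), and the rest of (ii) follows.
\end{proof}

For $P_0$ we have $w=10-s-2t$ at full vertices and $w=5-s-2t$ at half-vertices. We use the following consequences freely. A vertex is full if it has weight at least $6$, or weight $5$ and a corner $\beta$, or weight $4$ and two corners $\beta$. The vertices of small and large weight are
\[
\begin{array}{ll}
w=2:\ \gamma^4,\ \alpha\beta\gamma|,\ \beta^3|;\qquad& w=3:\ \alpha\beta\gamma^3,\ \beta^3\gamma^2,\ \alpha^2\beta^2|,\ \alpha^3\gamma|;\\
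w=7:\ \alpha^6\beta^3,\ \alpha^7\beta\gamma;& w=8:\ \alpha^8\beta^2,\ \alpha^9\gamma;\qquad w=9:\ \alpha^{10}\beta;\qquad w=10:\ \alpha^{12}.
\end{array}
\]

\section{Proof of the main theorem}

\subsection{Polygons with at least four sides}\label{sec:quad}

\begin{proposition}\label{prop:quad}
If $P$ is not a triangle, then $N\le10$.
\end{proposition}
\begin{proof}
Suppose $N\ge11$. Call a vertex \emph{light} if its weight is at most $2$, and \emph{heavy} otherwise. By concavity, only the types $(1,1,1,N-3)$ and $(1,1,2,N-4)$ can have nonnegative charge. These tiles, the \emph{donors}, will give away $36$ and $10$ respectively, which is at least their charge. Call a tile of type $(1,1,1,1,N-4)$ \emph{special}.

Let $T=XUVU'$ be a donor with $X$ heavy. All other vertices of the tiles at $X$ are light. Let $G,G'$ be the tiles across $UV,U'V$, and let $Y,Y'$ follow $V$ on them. If $w(U)=1$, the vertex $V^-$ preceding $U$ on $G$ is light.

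\emph{(a) $w(X)=N-3$.} Here $Y=Y'$. If $m(G)=4$, then $w(Y)=N-3$, so $m(G')=4$ too. Continuing around $X$, we would get finitely many tiles sharing all their edges among themselves. Hence $m(G),m(G')\ge5$.

Send $18$ across each of $UV,U'V$, except that all $36$ goes to $G'$ if $G$ is special and $w(Y)=1$, and symmetrically. In this exception the third tile at $Y$ contains the heavy vertex of $G$. So $G'$ has five consecutive light vertices, and $m(G')\ge6$. We count the extra $18$ as crossing the edge $VY$, which carries nothing else.

\emph{(b) $w(V)=2$.} The fourth tile at $V$ gives $w(Y)+w(Y')\le N-3$, say $w(Y)\le(N-3)/2<N-5$. Then $m(G)\ge5$. Send $10$ across $UV$, together with anything received under (c).

\emph{(c) $w(U')=2$.} If $m(G)\ge5$, send $10$ across $UV$. Otherwise $G=V^-UVY$. As $G'$ gives $w(Y)\le N-4$, we have $w(V^-)=2$ and $w(Y)=N-4$. Send $10$ to the donor across $XU$. That donor falls under (b), and the inequality in (b) shows that it receives from at most one side.

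Thus all charge ends on tiles with $m\ge5$. At most $18$ crosses an edge with weights $1,1$, and at most $20$ an edge with weights $1,2$. We compare $\sum d$, less these receipts, with $360$.

For $m\ge6$, split the receipts as $9+9$ and $9+11$ between the ends of the edges. A $1$-vertex then contributes at least $42$ and a $2$-vertex at least $68$, with $9$ more for each edge to a heavy vertex. The total is at least $363$, $380$, $362$, $378$ for $m=6$, $7$, $8$, $\ge9$ respectively. The first minimum comes from $(1,1,1,1,1,6)$.

Let $m=5$. With two or more heavy vertices, $\sum d>416$ and at most $40$ is received. Otherwise four light vertices form a path $v_1v_2v_3v_4$. If at least two have weight $2$, then $\sum d>428$ and at most $60$ is received. If just one does, then $\sum d\ge405$. Rule (b) can then use only the middle edge, because $V^-$ is light and $w(Y)<N-5$, so at most $38$ is received. All these tiles stay negative.

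A special tile has $\sum d\ge380$. Only one of $v_2,v_3$ can play the role of $U$, say $v_2$. The tile receives $18$ under (a), or at most $20$ under (c). If it receives $20$, the third vertex adjacent to $v_1$ has weight $2$. The third tile at $v_1$ is then a donor under (b), whose recipient is negative. This contradicts Lemma~\ref{lem:charge}.
\end{proof}

\subsection{Triangles without a right angle}\label{sec:nonright}

From now on $P$ is a triangle, $N\ge13$ and $N\ne14$. A plain tile with all weights at least $3$ is negative, except for the type $(3,3,7)$, of charge $4$. We use two rules.
\begin{itemize}
\item[(R1)] A positive plain tile without a $1$-vertex that lies in a fan at a $2$-vertex gives its charge, in equal parts, to the non-plain tiles next to it there. A tile with two $2$-vertices uses half its charge at each. We call these amounts \emph{gifts}.
\item[(R2)] Each tile of a fan of type $(3,3,7)$ at a $3$-vertex sends $1$ across each of the two edges bounding the fan.
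\end{itemize}
By Lemma~\ref{lem:small}, a tile gets at most one gift at each $2$-vertex. Rule (R2) empties every tile of type $(3,3,7)$, since five of them cannot surround a $3$-vertex. A fan of four is bordered by a tile with consecutive weights $3,3,3$. So at a $3$-vertex a tile receives at most $8$, $3$ or $0$, according as two, one or none of the adjacent weights on it lie in $\{3,7\}$.

\begin{proposition}\label{prop:nonright}
If $\gamma\ne90\dg$, then $N=21$, the angles are $30\dg,30\dg,120\dg$, and some $1$-vertex is surrounded by three plain tiles.
\end{proposition}
\begin{proof}
Gifts are at most $18$ if $N=13$, and at most $14$ if $N\ge15$. Accordingly put $(d^*(2),d^*(3))=(72,100)$ or $(76,108)$, and $d^*=d$ elsewhere. A non-plain tile now has charge at most $360-\sum d^*$. On weights $\ge2$ the function $d^*$ is concave and subadditive.

For a non-plain tile without a $1$-vertex we get $\sum d^*>360$, except for the type $(2,2,2,N-6)$. Its three gifts come from the types $(2,2,N-4)$ and $(2,4,N-6)$, so each is at most $180/11$, while its original charge is at most $-50$. So all these tiles are negative, and Lemma~\ref{lem:charge} forces $\gamma=120\dg$.

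Call the three tiles at a $1$-vertex $O$ a \emph{group}. No tile has two $1$-vertices, so groups are disjoint.

If $P$ is isosceles, a group forms an equilateral triangle. Full vertices have weights $1,4,7,10$, half-vertices have weights $2,5$, and a side $c$ has at most two subdivision vertices.

If $P$ is scalene, every $2$-vertex is $\alpha\beta\gamma|$. Three sides $a$ and three sides $b$ issue from $O$, so at most two tiles of the group are plain. Two plain tiles share a side $b$, since otherwise the third tile's side $a$ would subdivide one of them. The third tile's side $b$ is then subdivided by a corner $\beta$ of a plain tile; call this half-vertex $B$.

\emph{Vertices $X$ of weight at least $N-4$.} All tiles at $X$ are plain, since the other weights on a non-plain tile total at least $5$. Suppose their type is $(1,x,y)$, with $x=w(X)$ and $y\le3$. If $P$ is isosceles, then $(x,y)=(10,2)$, and the third tile of a group needs subdivision weights totalling $8$, which is impossible. If $P$ is scalene, all corners at $X$ are $\alpha$, so $B$ has two corners $\beta$. This forces $B=\beta^4|$, $\alpha=15\dg$ and $(x,y)=(22,3)$.

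The type $(2,2,9)$ does not occur. Indeed, $P$ would be scalene, and adjacent tiles would have different corners at $X$. Matching sides then forces the order $\alpha\beta\gamma\alpha\beta\gamma$, of weight $4$.

\emph{Groups with no plain tile.} Here $\sum d^*>360$ for each tile, except for the type $(1,2,2,8)$, of original charge $-24$, which needs $P$ scalene. A tile $[8,1,2,2]$ gets at most one gift.

A tile $[8,2,1,2]$ gets gifts of at most $9$ each, unless one of its $2$-vertices $W$ has two plain tiles. In that case both other tiles at $W$ are $[8,2,1,2]$. As $W$ has no repeated corner, it subdivides the side $b$ of one of them, and the remainder $b-a$ is a side of a plain tile. So $b=2a$ and $\cos2\alpha=11/14$. Then $\alpha$ is irrational in degrees \cite[Corollary 3.12]{Niven}. Hence $r=s$ at every vertex, and there is no $8$-vertex. All these tiles are therefore negative.

\emph{Groups with one plain tile.} Let its type be $(1,x,y)$, where $x\ge y\ge4$, and let $z$ be the third weight adjacent to $O$. Then $2\le z\le y-2$, and the group has charge at most
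\begin{equation}\label{eq:one}
900-2d(x)-2d(y)-2d^*(z)-d^*(x-z)-d^*(y-z).
\end{equation}
This is largest at $z=2$. It is negative for $N\ge15$ and for $(x,y)=(6,6)$, and it is below $-69$ for $(7,7)$.

For $N=13$ and $z=2$, the bound allows gifts of $36$ at the $z$-vertex. The group gets at most $9$ there unless two plain tiles meet there. For $(8,4)$ they cannot, as the group contains a tile $[8,1,2,2]$. So the charge is at most $21-27<0$. For $(7,5)$ the charge is below $-29$ if $z=3$. If $z=2$, it is below $-36$, or else the non-plain tiles are $[7,1,2,3]$ and $[5,1,2,3,2]$ and it is below $-53$.

\emph{Groups with two plain tiles.} Let their common edge end at an $x$-vertex, and put $y=N-1-x$. The third tile has consecutive weights $y,1,y$, so $x-y\ge2$. The charge is at most
\[
900-2d(x)-4d^*(y)-d^*(x-y).
\]
For $N\ge15$ this is at most $-24,-15,-28,-4$ when $y=3$, $4$, $5$, $\ge6$ respectively.

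For $(x,y)=(8,4)$ the charge is at most $-12$, unless the third tile is $[4,1,4,4]$. In that case $B$ has five corners, so it is $\beta^5|$ or $\alpha\beta^4|$, and $\alpha=24\dg$ or $20\dg$. Then $b<2a$, so the corner $\alpha$ of the third tile is also at a half-vertex with five corners. This is impossible for $24\dg$. For $20\dg$, Lemma~\ref{lem:conj} with $n=9$ and $k=11,5$ gives the angles $(40\dg,80\dg,60\dg)$ and $(100\dg,20\dg,60\dg)$. The first triple excludes full $8$-vertices and the second excludes $\alpha^9|$.

For $(x,y)=(7,5)$ the third tile $[5,1,5,2]$ gets at most $45/7$, so the group has charge below $23$. Consider the fan at the $7$-vertex. It cannot end at a side $c$, since the partner is plain. So it consists of $j$ pairs from such groups and two end tiles, each the only plain tile of its group. If $j=3$, the ninth tile at the vertex would have two $1$-vertices. Thus $j\le2$, and these groups total less than $46-58<0$.

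\emph{Groups with three plain tiles.} Here $P$ is isosceles, and the three outer weights equal $(N-1)/2$. So $N=15$ or $21$. For $N=15$ the group has charge $60$. The fan argument just given shows that one of its partners is the only plain tile of its group. By \eqref{eq:one}, that group can absorb the $60$, and it is asked to do so only once. Lemma~\ref{lem:charge} now leaves only the case in the statement.
\end{proof}

\subsection{Right triangles with $N\ge15$}\label{sec:15}

Let $\gamma=90\dg$, and let a plain tile $T$ have a $1$-vertex $H$. Let $S$ be the straight tile at $H$, and $T'$ the third tile. Write $HA$, $HB$, $HZ$ for the edges between $T$ and $T'$, between $T$ and $S$, and between $T'$ and $S$.

Call $H$ \emph{double} if $T'$ is plain. Then $S$ has consecutive weights $y,1,y$, with $y=w(B)$. Otherwise call $H$ \emph{single}, and call $T'$ and $S$ its \emph{receivers}. Each receiver has consecutive weights $p,1,z$, where $p$ is $w(A)$ or $w(B)$, and
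\[
z=w(Z)<\min\{w(A),w(B)\}.
\]
For $P_0$, the side lengths and Lemma~\ref{lem:match} give:
\begin{itemize}
\item[(E)] If $H$ is double or $B$ is full, then $T\cup T'$ is an equilateral triangle with apex $A$, whose base is the hypotenuse of $S$.
\end{itemize}

For odd $N$, each tile of a rhombus of four plain tiles has exactly one vertex $X$ of odd weight. A \emph{run} at $X$ is a maximal sequence of $k$ consecutive such rhombi. It occupies $2k$ tiles at $X$ and is flanked by two distinct partners. The following rule is applied before (R1).
\begin{itemize}
\item[(R0)] If the $2k$ tiles of a run are positive, each flanking partner gets half their total charge.
\end{itemize}
A flanking partner is either plain, with its right angle at a $2$-vertex where (R1) applies, or of the form $[x,1,1,y]$. For $P_0$ it is plain whenever both ends of its hypotenuse are full.

\begin{proposition}\label{prop:15}
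If $\gamma=90\dg$ and $N\ge15$, then $P$ is similar to $P_0$, $N=16$, and almost all vertices are $\alpha^{12}$, $\beta^6$ or $\gamma^4$.
\end{proposition}
\begin{proof}
A tile with all weights at most $6$ is negative, so we may take $P=P_0$ by Lemma~\ref{lem:six}. Summing the weights over all tiles gives $\sum w(w+2)=Nf+O(R)$. With \eqref{eq:count} and $\sum(s+t)=2f+O(R)$, this yields
\[
\sum_{v\in B_R}\bigl(w(10-w)-4(s+t)\bigr)=(16-N)f+O(R).
\]
Each term is nonnegative: use $10-w\ge s+2t$ if $w\ge4$, and $s+t\le2,4,5$ if $w=1,2,3$. It vanishes only at $\alpha^{12},\beta^6,\gamma^4$. It remains to exclude $N=15$.

The positive plain types without a $1$-vertex are $(2,3,10)$ and $(2,4,9)$, of charges $12$ and $30/11$. There is no rhombus of the first type, since with its partners it would put four corners $\beta$ at a $3$-vertex. A rhombus of the second type has $\beta^2$ at its $4$-vertices, so its partners are plain. Runs have $k\le4$. Thus after (R0) all gifts in (R1) are below $14$.

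A $1$-vertex of a tile of type $(1,4,10)$ is double. Indeed, the tile and its partner have $\beta$ at the $4$-vertex, so (E) applies, and no hypotenuse from $\alpha^{12}$ is subdivided. At a single vertex, let each receiver take half the charge of $T$. This is less than $12.1$, and $5\le p\le9$. At a double vertex let $S$ take both charges, which total at most $60$, $48.4$, $42$ for $y=4,5,6$.

Replace $d(1),d(2),d(3)$ by $47.9,76,104$. This accounts for single vertices and gifts, and keeps $d$ concave and subadditive. For the straight tile of a double vertex, the weights $y,1,y$ contribute at least $240$, $268$, $288$ after the transfer. Its remaining weights total $6,4,2$ and contribute at least $135,120,76$. So it is negative.

Any other non-plain tile has two weights $\ge2$ and none above $10$. Its modified sum therefore exceeds $360$, except for the types $(1,1,3,10)$ and $(1,2,2,10)$. These are not receivers, so they end with at most $-18$ and $-2$. This contradicts Lemma~\ref{lem:charge}.
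\end{proof}

\subsection{Right triangles with $N=13$}\label{sec:13}

\begin{lemma}\label{lem:local}
Let $P=P_0$ and $N=13$. Away from the exceptions in Lemma~\ref{lem:match}, the following hold.
\begin{enumerate}
\item[\textup{(i)}] All weights are at most $8$.
\item[\textup{(ii)}] If two plain tiles of type $(2,4,7)$ or $(2,3,8)$ share the edge joining their two lower weights, and their $2$-vertex is a half-vertex, then this edge is their hypotenuse.
\item[\textup{(iii)}] No two plain tiles of type $(2,3,8)$ share an edge with weights $2,3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $w(X)\ge9$. The corners $\alpha$ at $X$ pair up into at least five consecutive equilateral triangles $D_1,\dots,D_5$ with apex $X$. Let $F_i$ be the midpoint of the base of $D_i$. On each half of $D_i$ the weights other than $w(X)$ total at most $4$, so $w(F_i)\le2$.

Suppose first that $F_2,F_3,F_4$ are $1$-vertices, and let $S$ be straight at $F_3$. If the base of $D_3$ is a side of $S$, its ends have equal weight. One contains $\alpha\beta^2$, so this weight is $3$, and the other is $\beta^3\gamma^2$. The two right angles there share a side $b$, so one of them has a leg $a$ ending with $\beta$ at $F_2$ or $F_4$. This is impossible at a $1$-vertex.

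So the side of $S$ ends inside the base, at a $1$-vertex. Then $w(X)=9$, and the base corner $C$ beyond it is $\beta^3|$, with straight angle along this base. The adjacent half of $D_2$ or $D_4$ needs a subdivision vertex on its leg $a$. But the side opposite this leg also begins at $C$, a contradiction.

Hence $F_i=\gamma^4$ for some $i\in\{2,3,4\}$, and $w(X)=9$. The four tiles at $F_i$ form a rhombus $XCX^*C'$, with $C,C'$ of the form $\beta^3|$. The seam through $C$ contains the hypotenuse $CX^*$ and continues along the base of the next triangle $D_j$; likewise at $C'$. They cannot both pass through $X^*$, so let the first end there.

If $F_j$ were $\gamma^4$, the straight tile at $C$ would have a corner at $C$. So $F_j$ is a $1$-vertex, and $CF_j$ contains another $1$-vertex $Z$, with $2<|X^*Z|<3$. By Lemma~\ref{lem:match}(i), the opposite bank reads $b,a$ from $X^*$ to $Z$, and the leg starting at $Z$ is $a$. This leg ends with $\beta$ inside the other half of the base of $D_j$. The weights on that half of $D_j$ total at least $9+1+2+2>13$.

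(ii) Let the tiles be $T_1=WVX$ and $T_2=WVX'$, with $w(W)=2$ and $X,X'$ full. Let $T_1$ be the one next to the straight tile at $W$. Then $W$ is the midpoint of a hypotenuse from $X$, so $|WX|=a$. The third tile $Q$ with a corner at $W$ is not plain, and the three corners have matching sides. If $W=\beta^3|$, we are done. Otherwise the last side of $Q$ at $W$ is again $a$, and is unsubdivided. So the subdivided side of $Q$ issues from $X'$ and is opposite $W$. It is the hypotenuse, so $Q$ has $\gamma$ at $W$, and $T_1$ has $\beta$.

(iii) Keep this notation. If $W$ is a half-vertex, then $X,X'$ are $\alpha^9\gamma$ by (ii). The case $W=\beta^3|$ would put a second $\gamma$ at $X'$. In the other case $X'V$ is the only side $a$ at $X'$, so $V$ is a half-vertex. It contains $\alpha$ from $T_1$, $\beta$ from $T_2$, and $\gamma$ from the tile across $XV$. So $w(V)=2$, a contradiction.

Let $W=\gamma^4$. If its other two tiles are not plain, they meet at a second $2$-vertex, and both have a $1$-vertex on the hypotenuse. This puts four acute corners at that $2$-vertex, which is impossible.

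So we have a rhombus of plain tiles. With two partners it makes $V=\alpha^2\beta^2|$, and both partners have a leg along the straight angle at $V$. Such a leg is subdivided exactly when the partner's right angle is at a $1$-vertex, and it is then subdivided by a $1$-vertex. Also $X,X'$ are $\alpha^8\beta^2$.

If these legs are $a$, matching the sides $b$ at $X,X'$ puts $\gamma^2$ at each partner's right angle. It cannot be $\gamma^4$, or the straight tile at $V$ would have a corner at $V$. So both legs are subdivided, and the straight tile has two right angles, which is absurd.

If the legs are $b$, one is subdivided, since $2b>c$. The two corners $\beta$ at $X$ are not adjacent, and likewise at $X'$. So that partner's right angle is at a $1$-vertex in the middle of a hypotenuse from $X$ or $X'$. By Lemma~\ref{lem:match}(ii) its leg $b$ is then unsubdivided, a contradiction.
\end{proof}

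\begin{proposition}\label{prop:13}
If $\gamma=90\dg$, then $N\ne13$.
\end{proposition}
\begin{proof}
Suppose $N=13$. We may assume that all weights are at most $8$, and that $P=P_0$ wherever a weight $7$ or $8$ appears. The positive types and their charges are
\[
\begin{array}{ccccccc}
(1,4,8)&(1,5,7)&(1,6,6)&(2,3,8)&(2,4,7)&(2,5,6)&(3,3,7)\\
36&220/7&30&18&10&45/7&4
\end{array}
\]

\emph{Step 1: tiles without a $1$-vertex.} Apply (R0), (R1) and (R2), with two changes to (R1). A tile of type $(2,3,8)$ sends all $18$ across its edge with weights $2,3$, as Lemma~\ref{lem:local}(iii) permits. Two tiles of type $(2,4,7)$ forming a fan with common edge $2,7$ first equalize their charges.

For the type $(2,5,6)$, runs have $k\le2$. So a non-plain partner receives less than $12.9$. A gift is less than $19.3$, and less than $9.65$ if its fan has one tile.

For the type $(2,4,7)$, runs at the $7$-vertex $X$ have $k\le3$. Two consecutive rhombi and their partners put six acute corners at a $4$-vertex, which is therefore $\beta^6$. Hence a run with $k\ge2$ has only corners $\alpha$ at $X$, and has plain partners. So a non-plain partner receives at most $10$. At a $2$-vertex $W$ there are three cases.
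\begin{itemize}
\item A fan of one tile gives gifts of at most $20$.
\item Two tiles sharing $WX$ flank at most two rhombi in all, as the nine tiles at $X$ are not all plain. Their gifts are at most $20$.
\item Two tiles sharing the edge $2,4$ give at most $30$ each, because neither flanks a run with $k=3$. Otherwise $W=\gamma^4$ by Lemma~\ref{lem:local}(ii). The ninth tile at $X$ is then $[7,2,2,2]$ with right angle at $W$, and its other acute corner is doubled at a $2$-vertex, so it is $\beta$. This puts eight corners $\alpha$ at $X$, which is impossible.
\end{itemize}
Thus all gifts are at most $20$, except for at most $30$ across an edge $2,7$. A tile $[7,2,2,2]$ receives at most $40$ in all. Indeed, the two tiles next to it at $X$ either flank at most two rhombi together, or flank one run with $k=3$ and give $20$ each.

\emph{Step 2: the type $(1,6,6)$.} The $1$-vertex $H$ of such a tile $T$ is single, since $S$ is not plain. If neither receiver has type $(1,1,5,6)$, each takes $15$. If just one has, it takes $10$ and the other takes $20$. Suppose both have this type, as is automatic when $z=5$. Then $Z$ is a corner of $S$, and $z=1$ or $5$.

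If $z=1$, the leg $HB$ is shorter than a leg of $S$. So $|HB|=a<b$, and $T'$ is the mirror image of $T$. The leg of $T'$ passes $Z$, so $b<2a$, and it ends with $\beta$ at a half-vertex of weight $5$. This requires $\beta+5\alpha\le180\dg$, contrary to $b<2a$.

If $z=5$, then $Z$ is also a corner of $T'$, so $c=2a$ and $Z$ is full. We claim that at most four tiles at $Z$ are $[6,1,5,1]$. Each has a hypotenuse from $Z$ with a $1$-vertex in the middle, and across it lies a tile $U$ with $\beta$ at $Z$. The tile $U$ is not plain, since a plain $U$ would make that $1$-vertex single with $z=6$. Its legs are unsubdivided, so its hypotenuse lies against a leg $a$ from $Z$. If there were five tiles $U$, then $Z=\alpha^2\beta^5$, and their legs would be the only legs $a$ at $Z$. The five tiles would close up around $Z$, whereas $q(Z)=7$. This proves the claim.

The $j\le4$ tiles $[6,1,5,1]$ at $Z$ together take $30$ for each of at most $j-1$ single vertices. They receive nothing else, and $30(j-1)-165j/7<0$. After averaging they are all negative.

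\emph{Step 3: the types $(1,4,8)$ and $(1,5,7)$.} Let $X$ be the vertex of weight $8$ or $7$. At a double vertex $2y+1<13$, so $X$ is the apex in (E). Partners of these tiles are plain, and $X\ne\alpha^{12}$. So the tiles form fans at $X$, each with $j$ double vertices and a single vertex at either end.

For $w(X)=8$ we have $j\le3$. For $w(X)=7$ we have $j\le2$. Otherwise the ninth tile at $X$ has a leg from $X$ ending at a single vertex, where it plays the role of $T'$. The vertex $B$ there has weight $5$ and a corner $\beta$, so (E) puts eight corners $\alpha$ at $X$.

At a double vertex let $S$ take $60$ if $y=4$, and $40.7$ if $y=5$. At a single vertex a receiver with consecutive weights $p,1,z$ takes the following amount.
\[
\begin{array}{c|cc|cc}
&p=8&p=4&p=7&p=5\\\hline
z=1&9&9&&\\
z=2&23&31&16.6&37\\
z\ge3&4&50&4&50
\end{array}
\]
If $z\ge2$ at both ends, this removes all the charge of the fan, because
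\[
72+12j\le2\cdot54\quad(j\le3),\qquad \tfrac{440}7+j\bigl(\tfrac{440}7-40.7\bigr)<2\cdot53.6\quad(j\le2).
\]
If $z=1$, then $|HB|=a$, and $B$ is a half-vertex by (E). So $B=\alpha^4\beta|$, and $T$ has type $(1,4,8)$ with $\alpha$ at $X$. Its partner has $\beta$ at $X$. Hence $j=0$, the other end has $z\ge2$, and $18+54=72$ is again enough. We need four restrictions.

(a) \emph{If $z=2$, the receiver with $p=4$ or $5$ gets less than $9.65$ from any tile of type $(2,5,6)$ at $Z$.} The other receiver has no weight $5$ or $6$, so the fan at $Z$ has only one tile.

(b) \emph{At a double vertex with $y=5$, the tile $S$ is $[5,1,5,2]$ and its gift is at most $45/7$.} Both ends of its hypotenuse are full, which gives its form. A larger gift would come from a tile flanking a run at one of these ends, say $B$. The seven tiles at $B$ would be $T$, $S$, that tile, two tiles of a rhombus, the second flanking partner, and the partner of $T$. The last two are adjacent and plain, but have different types.

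(c) \emph{At a double vertex with $y=4$, the tile $S$ is not a receiver of a single vertex.} Otherwise $p=4$ is the weight of an end $V$ of its hypotenuse. If $S$ has its right angle at the single vertex, then (E) gives $S=[4,1,4,1]$, which is impossible. If $S$ is straight there, the plain tile has $\beta$ at $V$. Then $V$ is full, yet a leg from it is subdivided.

(d) \emph{No tile $Q$ is a receiver with $p=5$ on both sides of one $5$-vertex $V$.} Either $V$ is full, or $V=\alpha^6|$ and both edges of $Q$ at $V$ have length $b$. In both cases one of these edges is a whole leg of $Q$. By (E) the other leg is unsubdivided too. The hypotenuse has just one subdivision vertex, so $Q=[5,1,6,1]$, contrary to $z<5$.

\emph{Step 4: the final charges.} Table~\ref{tab} lists the tiles with $m=4$, apart from $[6,1,5,1]$, which Step 2 covers. All end negative, except possibly $[4,1,4,4]$ at a double vertex, which ends at zero.

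\begin{table}[ht]
\centering\small
\caption{Tiles with four vertices for $N=13$}\label{tab}
\begin{tabular}{lll@{\qquad}lll}
\toprule
Tile&$-e$&Receives at most&Tile&$-e$&Receives at most\\\midrule
$(1,1,3,8)$&$12$&$9$ or $4+4$&$(1,2,4,6)$&$45$&$31+9.65$ or $20+20$\\
$(1,1,4,7)$&$20$&$9+10$ or $4+4$&$[5,1,2,5]$&$330/7$&$37+9.65$ or $20$\\
$[6,1,1,5]$&$165/7$&$10+12.9$&$[5,1,5,2]$&$330/7$&$40.7+45/7$ or $20$\\
$(1,2,2,8)$&$24$&$23$&$(1,3,3,6)$&$51$&$20+6$\\
$[7,1,2,3]$&$38$&$16.6+18+3$&$(1,3,4,5)$&$396/7$&$50$\\
$[7,1,3,2]$&$38$&$4+30$&$(1,4,4,4)$&$60$&$60$\\
$[7,2,1,3]$&$38$&$30+3$&$(2,2,2,7)$&$50$&$40$\\
&&&all others&$\ge63$&$48$\\
\bottomrule
\end{tabular}
\end{table}

For $m\ge5$, subtract from each $d(w)$ the constant $60$ and the receipts of Step 1. For $w=1,\dots,8$ this leaves a \emph{reserve} of at least
\[
0,\ 10,\ 40,\ 60,\ 68.5,\ 75,\ 80,\ 84,
\]
and at least $45$ at a $3$-vertex next to a $1$-vertex. Here the possible extra $10$ on an edge $2,7$ is deferred and counted with the receipts of Steps 2 and 3. A $7$-vertex thus accounts for at most $16.6$ per edge. The reserves must exceed these remaining receipts, by more than $60$ if $m=5$.

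A vertex of weight $p\ge5$ covers the receipts associated with it, by (d). A receipt with $p=4$ is less than half the reserve of the $4$-vertex plus half that of $Z$. At a double vertex, $60$ is less than the reserve of the two $4$-vertices. This settles $m\ge6$.

For $m=5$, restrictions (b), (c) and (d) give the following bounds.
\[
\begin{array}{l|cc@{\qquad}l|cc}
\text{Type}&\text{Reserve}&\text{Receipts}&\text{Type}&\text{Reserve}&\text{Receipts}\\\hline
(1,1,1,2,8)&94&32&(1,1,2,4,5)&138&68\\
\text{containing }7&100&33.2&(1,1,3,3,5)&148&50\\
(1,1,1,4,6)&135&58&(1,1,3,4,4)&160&60\\
\text{others containing }6&105&40&\text{others with one }1&128&60\\
(1,1,1,5,5)&137&0&\text{no }1&108&0
\end{array}
\]
There are two exceptions. The tile $[2,1,4,1,5]$ may receive $81$, but then (a) raises its reserve above $148$. A tile of type $(1,1,3,4,4)$ may receive $100$, but then its reserve is at least $165$. In all cases the difference exceeds $60$.

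So almost every tile ends nonpositive and within bounded distance of a negative tile, contrary to Lemma~\ref{lem:charge}.
\end{proof}

\subsection{The cases $N=16$ and $N=21$}\label{sec:rigid}

Propositions~\ref{prop:quad}, \ref{prop:nonright}, \ref{prop:15} and~\ref{prop:13} prove parts (i) and (ii) of Theorem~\ref{thm:main}. The two subdivisions in (iii) have types $(2,4,10)$ and $(1,10,10)$, so it remains to prove uniqueness. No vertices may be ignored now, and we do not use Lemma~\ref{lem:match}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Let $N=16$. By Propositions~\ref{prop:quad}, \ref{prop:nonright} and~\ref{prop:15}, we may take $P=P_0$, and there is a rhombus of four plain tiles whose acute vertices are $\alpha^{12}$. Call such a rhombus \emph{good}. Its obtuse vertices have weight $4$ and are full. We show that its reflection in any of its sides is good.

Let $XB$ be a side, with $X=\alpha^{12}$. The partner $XBF$ has $\alpha$ at $X$ and $\beta$ at $B$. Its legs are unsubdivided, because $B$ is full and no side $a$ issues from $X$. So $w(F)=2$. The tile across $XF$ either has $\gamma$ at $F$ or is straight there. In both cases $BF$ is a whole side of the tile across it, which therefore has $\beta$ or $\gamma$ at $B$. The same holds for the other partner at $B$. The two remaining corners at $B$ total $120\dg$, so both are $\beta$, they share a hypotenuse $BX'$, and $F=\gamma^4$.

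Let $XFY$ be the tile across $XF$. Suppose the fourth tile at $F$ has its leg $b$ along $FY$. It is then straight at $Y$, so no side $b$ from $X$ can subdivide $XY$, and $Y$ is a half-vertex containing $\beta^2$. The weights on $XFY$ would total at most $15$. Hence the four tiles at $F$ form a rhombus $XBX'Y$. Its tile $BFX'$ is plain, so $X'=\alpha^{12}$. The sides $XY$ and $X'Y$ then carry equal subdivision weight. If it were nonzero, each would be subdivided at distance $c-b<a$ from $Y$, giving two straight angles at $Y$. So the new rhombus is good.

Repeated reflection generates the rhombille tiling, with every rhombus cut by its diagonals. This is the barycentric subdivision.

Let $N=21$. Proposition~\ref{prop:nonright} gives an equilateral triangle of three plain tiles, whose corners are $10$-vertices. Each partner is plain, so its group is an equilateral triangle with two corners of weight $10$. Suppose a side of this triangle from a $10$-vertex to the third corner $Z$ is subdivided. The first side opposite it has length $a$ and ends with $\gamma$ at a $2$-vertex. The next passes $Z$, since $c<2a$. Then $Z$ is a half-vertex of weight $8$, which does not exist. So the adjacent group also consists of plain tiles. Continuing, we obtain the central subdivision.
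\end{proof}

\end{document}
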